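\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\fn}[1]{\|#1\|_{\mathrm f}}

\title{A short proof of the local limit theorems\\ for irreducible quantum Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Girotti, Kiukas and Gu\c t\u a showed that, near an irreducible quantum Markov chain, the joint state of system and output is asymptotically a quantum Gaussian shift, and the stationary output is asymptotically a mixture of such shifts. We derive both theorems from one estimate on the transition operator. The estimate is made in a factorisation norm that treats all pairs of parameters at once. This norm is submultiplicative, so a one-step expansion can be iterated, and closeness in it directly produces the required quantum channels. For local parameters of size $n^\delta$ we obtain a Le Cam distance of order $n^{3\delta/2-1/4}$. Convergence therefore holds for $\delta<1/6$, with rate $o(n^{-2\delta})$ for $\delta<1/14$. The earlier ranges of $\delta$ shrink with the dimension and are contained in these.
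\end{abstract}

\section{Introduction and summary of results}

A basic strategy of asymptotic statistics is to replace a complicated model, near a given parameter value, by a limit model in which decision problems can be solved. For ensembles of independent quantum systems this is achieved by quantum local asymptotic normality (QLAN) \cite{GK06,KG09,BGN18}. It supplies channels that convert the ensemble into a Gaussian state and back, with vanishing error.

Quantum Markov chains (QMCs) raise the same question for correlated data. Here a system interacts with a stream of fresh units, and one learns about the interaction from the outgoing units. QLAN was established for primitive chains in \cite{Gu11,GK15}, and in continuous time in \cite{CBG15,GK17}. Girotti, Kiukas and Gu\c t\u a \cite{GKG26} recently treated all irreducible chains, including periodic ones. Their two main limit theorems \cite[Theorems 11 and 12]{GKG26} say that system and output together still satisfy QLAN, while the stationary output converges to a \emph{mixture} of Gaussian shifts.

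The proof in \cite{GKG26} has three parts. First, the peripheral eigenvalues of a deformed transition operator are expanded to second order. Next, the output is split into rank one terms, whose limiting overlaps are matched with those of projected coherent vectors by a Fourier computation. Finally, overlaps are turned into channels using a finite net of parameters and square roots of Gram matrices. The size of the net makes the admissible neighbourhoods depend on the dimension.

In this paper we give a shorter proof that needs no net, no decomposition of the output and no analytic perturbation theory. Apart from the definition of coherent states, the only background result we use is the quantum Perron--Frobenius theorem. In particular, no lemma of \cite{GKG26} is used.

\subsection{Summary of results}

A QMC is given by an isometry $V:\HH\to\HH\otimes\mathcal K$, with $\HH=\mathbb C^d$ and $\mathcal K=\mathbb C^k$. Let $V$ be irreducible with period $p$. Its identifiable directions form the space $T^{\rm id}=\{A:V^*A=0\}$, of real dimension $d_{\rm id}=2d^2(k-1)$. This space carries an inner product and a unitary $U$ with $U^p=\id$. Write $G(A)$ for the coherent state of amplitude $A$. We run the chain $V+iA/\sqrt n+O(\|A\|^2/n)$ for $n$ steps, where $\|A\|=O(n^\delta)$.

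\smallskip\noindent
\textbf{Result 1. (Gaussian limit for system and output)}
\emph{The joint state of system and output is within Le Cam distance $O(n^{3\delta/2-1/4})$ of the model $G(A)$.}

\smallskip\noindent
\textbf{Result 2. (Gaussian mixture limit for the output)}
\emph{The stationary output is within Le Cam distance $O(n^{3\delta/2-1/4})$ of the model $\frac1p\sum_{j=0}^{p-1}G(U^jA)$.}

\smallskip
The resulting ranges of $\delta$ compare as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & \cite{GKG26} & this paper\\ \hline
distance $o(1)$ & $\delta<1/(2(d_{\rm id}+3))$ & $\delta<1/6$\\
distance $o(n^{-2\delta})$ & $\delta<1/(2(11+2d_{\rm id}))$ & $\delta<1/14$
\end{tabular}
\end{center}
The same proof covers non-identifiable directions, gives uniformity over chains of a fixed period, and finds the limit of the output for any known initial state.

\smallskip
We now describe the method and its sources. As in \cite{Gu11,GK15,GKG26}, a family of chains $W_x$ is studied through the maps $X\mapsto W_x^*(X\otimes\id)W_y$. We regard all these maps as one element of a normed algebra, rather than estimating them for each pair $(x,y)$. The norm is an operator valued version of the $\gamma_2$ norm, modelled on the factorisation of completely bounded maps \cite{Pa02}.

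Closeness in this norm yields channels acting on the output alone (Lemma \ref{lem:channels}). This is a form of the continuity theorem for Stinespring dilations of Kretschmann, Schlingemann and Werner \cite{KSW08}. Our proof of it adapts the polarisation argument of Lee, Mittal, Reichardt, \v Spalek and Szegedy \cite[Lemma 4.8]{LMRSS11}; see also \cite{LR13}. To control the $n$-th power we use a telescoping sum and a corrector solving a Poisson equation. Both devices are classical, and appear for instance in central limit theorems \cite{Go69} and in Zeno product formulas \cite{MR23}. Our contribution is to carry out the whole Markov calculation in this norm, and to realise its limit by an explicit isometry from which both limit models can be read off.

\subsection{Structure of the paper}

Section \ref{sec:back} fixes notation and introduces the factorisation norm. Section \ref{sec:local} defines the models and states the main estimate and the limit theorems. All proofs are given in Appendices \ref{app:norm}--\ref{app:local}.

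\section{Background and preliminary results}\label{sec:back}

\subsection{Coherent states and comparison of models}

Let $\mathfrak F$ be the symmetric Fock space over a finite dimensional Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. The coherent vectors $c(A)\in\mathfrak F$, and the second quantisation $\Gamma(U)$ of a unitary $U$, satisfy
\begin{equation}\label{eq:coh}
\langle c(A),c(B)\rangle=e^{(A,B)-|A|^2/2-|B|^2/2},\qquad \Gamma(U)c(A)=c(UA).
\end{equation}
We put $G(A)=|c(A)\rangle\langle c(A)|$.

A model is a family of states indexed by a set $\Theta$. The deficiency of $\{\omega_x\}$ with respect to $\{\omega'_x\}$ is $\inf_{\mathcal C}\sup_x\|\mathcal C(\omega_x)-\omega'_x\|_1$, where $\mathcal C$ runs over quantum channels. The \emph{Le Cam distance} $\Delta$ is the larger of the two deficiencies, and it obeys the triangle inequality. Two models are \emph{equivalent} if channels map each exactly onto the other. For example, applying a fixed isometry or tensoring with a fixed state gives an equivalent model.

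\subsection{A norm for proving convergence of models}

A \emph{kernel} is a family $\Phi=(\Phi_{x,y})_{x,y\in\Theta}$ of linear maps on the space of operators on $\HH$. Kernels are added and composed separately for each pair $(x,y)$. A single linear map is regarded as a constant kernel. A function $f(x,y)$ is regarded as the \emph{scalar} kernel $f(x,y)\Id$, which commutes with every kernel.

\begin{definition}[\textbf{Factorisation norm}]
Given a Hilbert space $E$ and families of operators $a_x,b_x:\HH\to\HH\otimes E$, put $\|a\|=\sup_x\|a_x\|$ and
\[
[a,b]_{x,y}(X)=a_x^*(X\otimes\id_E)\,b_y .
\]
The factorisation norm of a kernel is $\fn\Phi=\inf\{\|a\|\,\|b\|:\Phi=[a,b]\}$, where $E$ is allowed to vary.
\end{definition}

\begin{lemma}[\textbf{Rules of calculation}]\label{lem:rules}\leavevmode
\begin{enumerate}
\item[(i)] $\fn{\Phi\Psi}\le\fn\Phi\fn\Psi$, and $\fn{\sum_m\Phi_m}\le\sum_m\fn{\Phi_m}$ for finite or countable sums.
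\item[(ii)] A constant kernel satisfies $\fn\Phi\le d^4\|\Phi\|$.
\item[(iii)] A scalar kernel $\langle u_x,v_y\rangle$ has norm at most $\sup_x\|u_x\|\sup_y\|v_y\|$. In particular, a function of $x$ alone, or of $y$ alone, has norm at most its supremum norm.
\end{enumerate}
\end{lemma}

The next lemma links the norm to statistics.

\begin{lemma}[\textbf{From kernels to channels}]\label{lem:channels}
Let $a_x:\HH\to\HH\otimes E$ and $b_x:\HH\to\HH\otimes F$ be isometries with $\fn{[a,a]-[b,b]}<\eta$. Then there is a channel $\mathcal C$ from $E$ to $F$ such that, for all $x$ and all states $\sigma$ on $\HH$,
\[
\|(\Id\otimes\mathcal C)(a_x\sigma a_x^*)-b_x\sigma b_x^*\|_1\le4\sqrt\eta .
\]
Consequently the models $\{a_x\sigma a_x^*\}$ and $\{b_x\sigma b_x^*\}$ are at Le Cam distance at most $4\sqrt\eta$, and so are their partial traces over $\HH$.
\end{lemma}

Both lemmas are proved in Appendix \ref{app:norm}.

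\subsection{Irreducible quantum Markov chains}\label{sec:qmc}

For an isometry $W:\HH\to\HH\otimes\mathcal K$, the $n$-step isometry $W(n):\HH\to\HH\otimes\mathcal K^{\otimes n}$ is defined by $W(1)=W$ and $W(n)=(W\otimes\id)W(n-1)$. The transition operator is $X\mapsto W^*(X\otimes\id)W$. The chain is \emph{irreducible} if it has a unique stationary state and that state is faithful. From now on $V$ is a fixed irreducible chain, with transition operator $\TT$ and stationary state $\rho$.

\begin{theorem}[\textbf{Quantum Perron--Frobenius} \cite{EH78,Wo12}]
There is an integer $p\le d$ such that the eigenvalues of $\TT$ of modulus one are the powers of $\gamma=e^{2\pi i/p}$. They are algebraically simple, and all other eigenvalues have modulus less than one. There is a unitary $Z=\sum_{a=0}^{p-1}\gamma^aP_a$, with spectral projections $P_a$, such that $\TT(Z)=\gamma Z$.
\end{theorem}

We record some consequences. Since $V^*(Z\otimes\id)V=\gamma Z$ is unitary, the range of $(Z\otimes\id)V$ lies in that of $V$. Hence, for every integer $j$,
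\begin{equation}\label{eq:cov}
(Z^j\otimes\id)V=\gamma^jVZ^j,\qquad V^*(Z^j\otimes\id)=\gamma^jZ^jV^*.
\end{equation}
It follows that $Z\rho Z^*$ is stationary, so $Z$ commutes with $\rho$. Also $\tr(\rho Z^j)=\gamma^j\tr(\rho Z^j)$, which gives $\tr(\rho P_a)=1/p$. By \eqref{eq:cov}, the rank one projection
\[
\EE_j(X)=\tr(\rho Z^{-j}X)\,Z^j,\qquad j=0,\dots,p-1,
\]
satisfies $\EE_j\TT=\TT\EE_j=\gamma^j\EE_j$, so it is the spectral projection of $\gamma^j$. Put
\[
\NN=\Id-\sum_j\EE_j,\qquad \tau=\sum_{m\ge0}\|\TT^m\NN\|<\infty .
\]
The map $\RR_j=\sum_{l\ne j}(\gamma^j-\gamma^l)^{-1}\EE_l+\sum_{m\ge0}\gamma^{-j(m+1)}\TT^m\NN$ has norm bounded in terms of $d$ and $\tau$, and it solves
\begin{equation}\label{eq:poisson}
(\gamma^j-\TT)\RR_j=\Id-\EE_j .
\end{equation}

On operators from $\HH$ to $\HH\otimes\mathcal K$ we define, as in \cite{GKG26},
\[
(A,B)=\tr(\rho A^*B),\qquad UA=\gamma\,(Z^*\otimes\id)AZ .
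\]
The associated norm satisfies $|A|\le\|A\|$. The map $U$ is unitary and $U^p=\id$. By \eqref{eq:cov} it fixes $V$ and preserves $T^{\rm id}=\{A:V^*A=0\}$. Below, $\mathfrak F$ is the Fock space over $T^{\rm id}$.

A \emph{tangent vector} at $V$ is an operator $L$ with $V^*L$ selfadjoint; it corresponds to the velocity $iL$. Its \emph{identifiable part} is
\begin{equation}\label{eq:idpart}
L^{\rm id}=L-\theta V+(K\otimes\id)V-VK,\qquad \theta=\tr(\rho V^*L),\quad K=\RR_0(V^*L).
\end{equation}
Here $K$ is the unique solution of $(\Id-\TT)K=V^*L-\theta\id$ with $\tr(\rho K)=0$. Therefore $K=K^*$ and $V^*L^{\rm id}=0$. For $L\in T^{\rm id}$ we have $L^{\rm id}=L$.

\section{Local approximation of irreducible quantum Markov chains}\label{sec:local}

Fix $M>0$. Let $n\ge1$, let $1\le r\le n^{1/6}$, and put $\eps=r/\sqrt n$, so that $\eps\le1$.

\begin{definition}[\textbf{Local family}]\label{def:local}
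A local family of radius $r$ consists of isometries $W_x:\HH\to\HH\otimes\mathcal K$ and tangent vectors $L_x$, indexed by an arbitrary set $\Theta$, such that
\[
\|L_x\|\le r,\qquad \|W_x-V-iL_x/\sqrt n\|\le M\eps^2 .
\]
We write $A_x=L_x^{\rm id}$, and let $\rho_x$ be any stationary state of $W_x$.
\end{definition}

The families in \cite{GKG26} are $W_L=\exp_V(L/\sqrt n)$, where $\exp_V$ is a Riemannian exponential map. There $L$ ranges over a ball of radius $Cn^\delta$, either in $T^{\rm id}$ or in the whole tangent space. If $\delta<1/6$ and $n$ is large, Taylor's theorem shows that these are local families with $r=O(n^\delta)$ and a fixed $M$. The same holds for any other $C^2$ parametrisation.

For an initial state $\sigma$, the joint state and the output state are
\[
\rho^{\rm s+o}_x(\sigma)=W_x(n)\,\sigma\,W_x(n)^*,\qquad \rho^{\rm out}_x(\sigma)=\tr_\HH\rho^{\rm s+o}_x(\sigma).
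\]
The stationary output is $\rho^{\rm out}_x(\rho_x)$.

\smallskip\noindent\emph{Convention.}
From here on, $O(\cdot)$ is uniform in $x$, $n$, $r$ and $\sigma$, with constants depending only on $d$, $\tau$ and $M$. It refers to the factorisation norm for kernels, the trace norm for states, and the operator norm otherwise.

\subsection{Limit statistical models}

The limit models are the Gaussian shift $\{G(A_x)\}$ and the mixture $\{\overline G(A_x)\}$, where
\[
\overline G(A)=\frac1p\sum_{j=0}^{p-1}G(U^jA).
\]
Both come from one kernel. Define
\[
q_j(A,B)=(A,U^{-j}B)-\tfrac12|A|^2-\tfrac12|B|^2,\qquad \ell_j(x,y)=q_j(A_x,A_y).
\]
By \eqref{eq:coh}, $e^{\ell_j(x,y)}=\langle c(A_x),c(U^{-j}A_y)\rangle$. The \emph{limit kernel} is
\[
\mathbb G_n=\sum_{j=0}^{p-1}\gamma^{jn}e^{\ell_j}\,\EE_j .
\]

\begin{lemma}[\textbf{Realisation of the limit kernel}]\label{lem:limit}
There are isometries $\Lambda_x:\HH\to\HH\otimes F$ with $[\Lambda,\Lambda]=\mathbb G_n$ such that, for every state $\sigma$,
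\begin{enumerate}
\item[(i)] $\{\Lambda_x\sigma\Lambda_x^*\}$ is equivalent to $\{G(A_x)\}$;
\item[(ii)] $\{\tr_\HH\Lambda_x\sigma\Lambda_x^*\}$ is equivalent to $\{G_\sigma(A_x)\}$, where
\[
G_\sigma(A)=\frac1p\sum_{j=0}^{p-1}Z^j\sigma Z^{-j}\otimes G(U^{-j}A).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:limit}. Since $Z$ commutes with $\rho$, we have $G_\rho(A)=\rho\otimes\overline G(A)$. This is how the mixture arises.

\subsection{Limit results}

The main estimate concerns families without a non-identifiable component. The general case reduces to this one by a change of basis.

\begin{proposition}[\textbf{Main estimate}]\label{prop:main}
Let $W_x$ be isometries with
\begin{equation}\label{eq:centred}
W_x=V+iA_x/\sqrt n+O(\eps^2),\qquad A_x\in T^{\rm id},\qquad A_x=O(r),\qquad (V,W_x)\in\mathbb R .
\end{equation}
Then $[W(n),W(n)]=\mathbb G_n+O(r^3/\sqrt n)$.
\end{proposition}

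\begin{theorem}[\textbf{Limit of the system and output model}]\label{thm:so}
For every local family of radius $r$ and every state $\sigma$,
\[
\Delta\big(\{\rho^{\rm s+o}_x(\sigma)\},\{G(A_x)\}\big)=O(r^{3/2}n^{-1/4}).
\]
The same bound holds with the stationary states $\rho_x$ in place of $\sigma$.
\end{theorem}

\begin{theorem}[\textbf{Limit of the output model}]\label{thm:out}
For every local family of radius $r$,
\[
\Delta\big(\{\rho^{\rm out}_x(\rho_x)\},\{\overline G(A_x)\}\big)=O(r^{3/2}n^{-1/4}).
\]
For every state $\sigma$, the same bound holds for $\Delta\big(\{\rho^{\rm out}_x(\sigma)\},\{G_\sigma(A_x)\}\big)$.
\end{theorem}

\begin{corollary}[\textbf{Rates and uniformity}]\label{cor:rates}
For the families $W_L=\exp_V(L/\sqrt n)$ with $\|L\|\le Cn^\delta$, the distances in Theorems \ref{thm:so} and \ref{thm:out} tend to zero if $0<\delta<1/6$. They are $o(n^{-2\delta})$ if $0<\delta<1/14$. Both statements hold uniformly for $V$ in any compact set of irreducible isometries with a common period.
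\end{corollary}

These four statements are proved in Appendix \ref{app:local}. They contain Theorems 11 and 12 of \cite{GKG26}, the rates in its Results 4 and 5, and the extension to all tangent directions in its Proposition 7. If $UA=A$ then $\overline G(A)=G(A)$. Restricting to such $A$ therefore also gives the uniform QLAN on each stratum of \cite[Corollaries 2 and 3]{GKG26}.

The last part of Theorem \ref{thm:out} shows that the mixing depends on the initial state. Suppose the system starts in a known vector state $\varphi$ with $\|P_a\varphi\|^2=1/p$ for all $a$. Then the vectors $Z^j\varphi$ are orthonormal, so in $G_\sigma(A)$ one can measure $j$ and undo the rotation $U^{-j}$. In this case the output alone satisfies QLAN, even at a periodic chain.

\section{Conclusions and outlook}

Both limit theorems follow from comparing the $n$-th power of one kernel with the kernel $\mathbb G_n$. The channels given by this comparison do not act on the system, so they survive the partial trace, and the output needs no separate analysis. The exponent $1/6$ comes from adding $n$ one-step errors of size $\eps^3$; we do not claim that it is optimal. Our constants also depend on $\tau$, which is unbounded as a chain approaches one of larger period. An approximation that is uniform across such a transition would need a further argument.

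\appendix

\section{Proofs of the lemmas on the factorisation norm}\label{app:norm}

\begin{proof}[Proof of Lemma \ref{lem:rules}]
(i) The first claim follows from
\begin{equation}\label{eq:comp}
[a,b]\,[a',b']=[(a'\otimes\id)a,\ (b'\otimes\id)b].
\end{equation}
For the second, write $\Phi_m=[a^m,b^m]$ and rescale so that $\|a^m\|=\|b^m\|$. Then $\sum_m\Phi_m=[\bigoplus_m a^m,\bigoplus_m b^m]$, and each of the two direct sums has squared norm at most $\sum_m\|a^m\|\|b^m\|$.

(ii) Expand $\Phi$ in the $d^4$ maps $X\mapsto e^*Xe'$, where $e,e'$ are matrix units. Each coefficient has modulus at most $\|\Phi\|$.

(iii) Take $a_x\varphi=\varphi\otimes u_x$ and $b_y\varphi=\varphi\otimes v_y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:channels}]
Write $[a,a]-[b,b]=[u,v]$, with auxiliary space $E'$ and $\|u\|,\|v\|\le\sqrt\eta$. The operation that replaces $\Phi_{x,y}(X)$ by $\Phi_{y,x}(X^*)^*$ fixes the left side and turns $[u,v]$ into $[v,u]$. With $s=(u-v)/2$ and $t=(u+v)/2$ we therefore have
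\[
[a,a]-[b,b]=\tfrac12\big([u,v]+[v,u]\big)=[t,t]-[s,s].
\]
In other words, $[a\oplus s,a\oplus s]=[b\oplus t,b\oplus t]$. Evaluate this identity at $X=|e\rangle\langle e'|$ for $e,e'\in\HH$. It says that the correspondence
\[
(\langle e|\otimes\id)(a_x\oplus s_x)\varphi\ \longmapsto\ (\langle e|\otimes\id)(b_x\oplus t_x)\varphi\qquad(e,\varphi\in\HH,\ x\in\Theta)
\]
preserves inner products. So it extends to a partial isometry $R:E\oplus E'\to F\oplus E'$ with $(\id\otimes R)(a_x\oplus s_x)=b_x\oplus t_x$. Let $J:E\to F$ be the corner of $R$, which is a contraction. Projecting the last equation onto $\HH\otimes F$ gives
\[
\|(\id\otimes J)a_x-b_x\|\le\|s_x\|\le\sqrt\eta .
\]
Hence $\omega_x=(\id\otimes J)a_x\sigma a_x^*(\id\otimes J^*)$ is within $2\sqrt\eta$ of $b_x\sigma b_x^*$ in trace norm.

Complete $J$ to the channel $\mathcal C(\omega)=J\omega J^*+\tr((\id-J^*J)\omega)\,\omega_0$, where $\omega_0$ is any fixed state. The second term adds to $\omega_x$ a positive operator of trace $1-\tr\omega_x\le2\sqrt\eta$. This proves the bound $4\sqrt\eta$. The last assertion follows because the hypothesis is symmetric in $a$ and $b$, and $\tr_\HH\circ(\Id\otimes\mathcal C)=\mathcal C\circ\tr_\HH$.
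\end{proof}

\section{Proof of the result on the limit models}\label{app:limit}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
The unitary $S=\gamma^nZ\otimes\Gamma(U^{-1})$ on $\HH\otimes\mathfrak F$ satisfies $S^p=\id$. Write its spectral decomposition as $S=\sum_a\gamma^a\Pi_a$. Let $\xi_a\in P_a\HH\otimes\mathbb C^d$ be a unit vector purifying the state $p\rho P_a$. With $F=\mathbb C^d\otimes\HH\otimes\mathfrak F$, define isometries
\[
Y:\HH\otimes\mathfrak F\to\HH\otimes F,\quad Y\psi=\sum_a\xi_a\otimes\Pi_a\psi,\qquad\qquad
\Lambda_x\varphi=Y(\varphi\otimes c(A_x)).
\]
Since $pP_a=\sum_j\gamma^{aj}Z^{-j}$, we have
\[
Y^*(X\otimes\id_F)Y=\sum_ap\tr(\rho P_aX)\,\Pi_a=\sum_j\tr(\rho Z^{-j}X)\,S^j .
\]
The matrix element of $S^j$ between $c(A_x)$ and $c(A_y)$ is $\gamma^{jn}e^{\ell_j(x,y)}Z^j$. Thus $[\Lambda,\Lambda]=\mathbb G_n$.

Put $\omega=\sigma\otimes G(A_x)$. Then $\Lambda_x\sigma\Lambda_x^*=Y\omega Y^*$, which gives (i). For (ii), the subspaces $P_a\HH$ are mutually orthogonal, so tracing out the first factor gives
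\[
\tr_\HH Y\omega Y^*=\sum_a\tr_\HH|\xi_a\rangle\langle\xi_a|\otimes\Pi_a\omega\Pi_a .
\]
Discarding $\mathbb C^d$ turns this state into
\[
\sum_a\Pi_a\omega\Pi_a=\frac1p\sum_jS^j\omega S^{-j}=G_\sigma(A_x).
\]
The channel $\tr_\HH Y(\cdot)Y^*$ maps $\sum_a\Pi_a\omega\Pi_a$ back to $\tr_\HH Y\omega Y^*$, so the two models are equivalent.
\end{proof}

\section{Proofs of the limit results}\label{app:local}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We use Lemma \ref{lem:rules} throughout. Put
\[
D_x=W_x-V,\qquad \mathbb T=[W,W],\qquad \mathbb D=\mathbb T-\TT=[D,V]+[V,D]+[D,D].
\]
Then $\fn{\mathbb T}\le1$, and $[W(n),W(n)]=\mathbb T^n$ by \eqref{eq:comp}. By \eqref{eq:centred} we have $D_x=O(\eps)$ and $V^*D_x=O(\eps^2)$. In particular $\mathbb D=O(\eps)$.

\smallskip\noindent\textbf{1. The transient part.}
Telescoping gives
\[
\mathbb T^n\NN=\TT^n\NN+\sum_{m=0}^{n-1}\mathbb T^{n-1-m}\,\mathbb D\,\TT^m\NN .
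\]
The sum is $O(\eps)$ because $\tau<\infty$. The norms $\|\TT^m\NN\|$ are nonincreasing in $m$, so $\|\TT^n\NN\|\le\tau/n$. Hence
\begin{equation}\label{eq:transient}
\mathbb T^n\NN=O(\eps).
\end{equation}

\smallskip\noindent\textbf{2. One step on a peripheral eigenvector.}
Fix $j$. By \eqref{eq:cov},
\begin{equation}\label{eq:second}
\mathbb D\EE_j=\big(\gamma^j[V^*D,\id]+\gamma^j[\id,V^*D]+[D,D]\big)\EE_j=O(\eps^2).
\end{equation}
Since $\EE_j$ has rank one, $\EE_j\mathbb T\EE_j=\lambda_j\EE_j$ for a scalar kernel $\lambda_j$. As $Z$ commutes with $\rho$, it equals
\[
\lambda_j(x,y)=\tr\big(\rho Z^{-j}W_x^*(Z^j\otimes\id)W_y\big)=\gamma^j\,(W_x,U^{-j}W_y).
\]
Now $|W_x|=|V|=1$ and $(V,D_x)$ is real, so $(V,D_x)=-\frac12|D_x|^2$. Together with $UV=V$, this gives the exact formula
\[
\lambda_j(x,y)=\gamma^j\big(1+q_j(D_x,D_y)\big).
\]
Substitute $D_x=iA_x/\sqrt n+O(\eps^2)$. Each error term is an inner product of a family of size $O(\eps)$ with a family of size $O(\eps^2)$. By Lemma \ref{lem:rules}(iii), $\lambda_j=\gamma^j(1+\ell_j/n)+O(\eps^3)$ and $\ell_j/n=O(\eps^2)$.

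Set $\mu_j=\gamma^je^{\ell_j/n}$. By \eqref{eq:coh}, $e^{\ell_j/n}$ is the inner product of the unit vectors $c(A_x/\sqrt n)$ and $c(U^{-j}A_y/\sqrt n)$. This observation and the exponential series give
\begin{equation}\label{eq:mu}
\fn{\mu_j}\le1,\qquad \mu_j-\gamma^j=O(\eps^2),\qquad \lambda_j-\mu_j=O(\eps^3).
\end{equation}

\smallskip\noindent\textbf{3. Iteration.}
From the definition of $\lambda_j$ and from \eqref{eq:poisson},
\begin{align*}
(\mathbb T-\mu_j)\EE_j&=(\lambda_j-\mu_j)\EE_j+(\Id-\EE_j)\mathbb D\EE_j,\\
(\mathbb T-\mu_j)\RR_j\mathbb D\EE_j&=(\mathbb D+\gamma^j-\mu_j)\RR_j\mathbb D\EE_j-(\Id-\EE_j)\mathbb D\EE_j .
\end{align*}
When the two lines are added, their last terms cancel. By \eqref{eq:second} and \eqref{eq:mu}, the kernel $\mathbb X_j=\EE_j+\RR_j\mathbb D\EE_j$ therefore satisfies
\[
(\mathbb T-\mu_j)\mathbb X_j=O(\eps^3),\qquad \mathbb X_j-\EE_j=O(\eps^2).
\]
The kernels $\mathbb T$ and $\mu_j$ commute and have norm at most one, so
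\[
(\mathbb T^n-\mu_j^n)\mathbb X_j=\sum_{m=0}^{n-1}\mathbb T^m\mu_j^{n-1-m}(\mathbb T-\mu_j)\mathbb X_j=O(n\eps^3).
\]
Since $\mu_j^n=\gamma^{jn}e^{\ell_j}$, we obtain $\mathbb T^n\EE_j=\gamma^{jn}e^{\ell_j}\EE_j+O(\eps^2+n\eps^3)$. Sum over $j$ and add \eqref{eq:transient}. The claim follows because $\eps^2\le\eps\le n\eps^3=r^3/\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:so} and \ref{thm:out}]
Errors of order $\eps$ in the states are harmless, since $\eps\le r^{3/2}n^{-1/4}$.

\smallskip\noindent\textbf{1. Reduction to \eqref{eq:centred}.}
Let $\theta_x$ and $K_x$ be associated with $L_x$ by \eqref{eq:idpart}. They are $O(r)$, and so is $A_x$. Expanding the exponentials gives
\[
W'_x:=e^{-i\theta_x/\sqrt n}\,(e^{iK_x/\sqrt n}\otimes\id)\,W_x\,e^{-iK_x/\sqrt n}=V+iA_x/\sqrt n+O(\eps^2).
\]
In particular $(V,W'_x)=1+O(\eps^2)$. After multiplying $W'_x$ by a phase of the form $1+O(\eps^2)$, this number is real, and $W'$ satisfies \eqref{eq:centred}. The intermediate conjugations cancel in $W'_x(n)$. Up to a phase, it therefore equals
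\[
(e^{iK_x/\sqrt n}\otimes\id)\,W_x(n)\,e^{-iK_x/\sqrt n}=W_x(n)+O(\eps).
\]
So replacing $W$ by $W'$ changes $\rho^{\rm s+o}_x(\sigma)$ and $\rho^{\rm out}_x(\sigma)$ by $O(\eps)$.

\smallskip\noindent\textbf{2. A fixed initial state.}
By Proposition \ref{prop:main} and Lemma \ref{lem:limit}, $[W'(n),W'(n)]-[\Lambda,\Lambda]=O(r^3/\sqrt n)$. Apply Lemma \ref{lem:channels} to $W'(n)$ and $\Lambda$. Parts (i) and (ii) of Lemma \ref{lem:limit} then give the assertions of both theorems for a fixed $\sigma$.

\smallskip\noindent\textbf{3. The stationary initial state.}
Let $\TT_x$ be the transition operator of $W_x$, so that $\|\TT_x-\TT\|=O(\eps)$. By \eqref{eq:poisson} and the stationarity of $\rho_x$,
\[
\tr\big((\rho_x-\rho)X\big)=\tr\big(\rho_x(\Id-\TT)\RR_0X\big)=\tr\big(\rho_x(\TT_x-\TT)\RR_0X\big)=O(\eps)\|X\|.
\]
Thus $\|\rho_x-\rho\|_1=O(\eps)$, and we may replace the initial state $\rho_x$ by $\sigma=\rho$. Finally, $G_\rho(A_x)=\rho\otimes\overline G(A_x)$ is equivalent to $\overline G(A_x)$.
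\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
With $r=O(n^\delta)$ the bound is $O(n^{3\delta/2-1/4})$, which gives the two ranges of $\delta$. By smoothness of the exponential map, $M$ can be chosen uniformly for $V$ in a compact set. It remains to see that $\tau$ is locally bounded among irreducible isometries of period $p$.

Choose $\kappa<1$ such that the circle $|z|=\kappa$ encloses all non-peripheral eigenvalues of $\TT$. For $V'$ near $V$, the transition operator $\TT'$ has no eigenvalue on this circle and exactly $p$ outside it, counted with multiplicity. If $V'$ has period $p$, these are its peripheral eigenvalues. Hence
\[
\TT'^{\,m}\NN'=\frac1{2\pi i}\oint_{|z|=\kappa}z^m(z-\TT')^{-1}\,dz .
\]
The norm of the right side is at most a constant times $\kappa^m$, uniformly for $V'$ near $V$. Summing over $m$ bounds $\tau$.
\end{proof}

\end{document}
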